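# Consistent and minimax estimation of conditional cure rates under insufficient follow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing extreme-value estimators of the cure rate under insufficient follow-up are asymptotically normal around a surrogate, not around the cure rate. We show that the true conditional cure rate and survival curve can be estimated at a polynomial rate with a fixed, finite follow-up, over an infinite-dimensional class of heavy tails. We find the exact minimax exponent and prove a functional central limit theorem centred at the truth. We also determine, up to a constant factor, the follow-up needed to recover the rate available without censoring. The main tool is a two-constants theorem for series with unknown real exponents.

## 1. Setting and previous results

Let $Y\in(0,\infty]$ be a survival time and $C<\infty$ a censoring time, independent given $X\in\mathbb R^d$. We observe $n$ independent copies of $(T,\Delta,X)$, where $T=Y\wedge C$ and $\Delta=1\{Y\le C\}$. Fix $x$ and put
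$$F(t)=P(Y\le t\mid X=x),\qquad p=F(\infty):=\lim_{t\to\infty}F(t),\qquad S=1-F,\qquad Q=p-F .$$
The cure rate is $1-p$. Let $G$ be the law of $C$ given $X=x$, with $\bar G(t)=G[t,\infty)$ and right endpoint $\tau_c$. Follow-up is insufficient when $Q(\tau_c)>0$.

Write $A(t|x')=P(T\ge t\mid X=x')$ and $B(t|x')=P(T\le t,\Delta=1\mid X=x')$, and omit $x'$ when $x'=x$. We assume throughout:

**(R)** $F$ is continuous and $p\le p_*$, with $0<p_*<1$. The covariate has a fixed density $f$, continuous and positive at $x$. For some $s\in(0,1]$, $L>0$ and all $t,x'$,
$$|A(t|x')-A(t)|\vee|B(t|x')-B(t)|\le L\|x'-x\|^s .$$

Let $K$ be a bounded probability density on the unit ball. Let the weights $W_i\propto K((X_i-x)/h)$ sum to one, or be zero if all kernel values vanish. Put
$$A_h(t)=\sum_i W_i1\{T_i\ge t\},\qquad B_h(t)=\sum_i W_i\Delta_i1\{T_i\le t\}.$$
Beran's estimator is $F_h=1-S_h$, where $S_h(t)=\prod_{u\le t}(1-dB_h(u)/A_h(u))$. We use the notation
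$$N=nh^d,\qquad \kappa=\frac{s}{2s+d},\qquad \varepsilon_n=n^{-\kappa},\qquad h_*=n^{-1/(2s+d)},\qquad \ell=\log n .$$
Constants $c$, and those implied by $\lesssim$, depend neither on $n$ nor on the law within the class considered. Bounds are for large $n$.

**Previous results.** Escobar-Bach and Van Keilegom [1, Theorems 3.3–3.5] assume that $Q$ is regularly varying with index $-1/\gamma$, that $G$ has an atom at $\tau_c$, and that $\tau_c$ is the same for all covariate values. They prove $\sqrt N$-asymptotic normality for estimators of $\gamma$, $p$ and $F$. These limits are centred at surrogates depending on $\tau_c$ and on tuning parameters $y_1,y_2$.

For example, suppose $Q(t)=c_1t^{-\lambda_1}+c_2t^{-\lambda_2}(1+o(1))$ with $\lambda_1<\lambda_2$ and $c_1c_2\neq0$, and take $y_1=y_2=y$. Their surrogate then differs from $p$ by
$$\frac{Q(y\tau_c)^2-Q(\tau_c)Q(y^2\tau_c)}{Q(\tau_c)-2Q(y\tau_c)+Q(y^2\tau_c)}\sim-c_2\Big(\frac{y^{-\lambda_2}-y^{-\lambda_1}}{y^{-\lambda_1}-1}\Big)^2\tau_c^{-\lambda_2}\qquad(\tau_c\to\infty).\tag{1}$$
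This bias does not decrease with $n$. It is negligible in their limit theorem only if $\tau_c$ grows polynomially in $N$.

Without covariates, [2] and [3] give corrections for the Fréchet and Gumbel domains, and Beirlant, Bladt and Van Keilegom [4] use all the top order statistics. None of these methods is consistent in general at fixed $\tau_c$; see [4, Section 2]. I know of no minimax result for this problem, with or without covariates.

## 2. New results

For $\delta,M>0$, let $\mathcal E(\delta,M)$ be the set of functions
$$g(t)=c_0+\sum_{j\ge1}c_jt^{-\lambda_j}\quad(1\le t\le\infty),\qquad \lambda_j\ge\delta j,\qquad \sum_{j\ge1}|c_j|\le M .$$
Coefficients and exponents are real and unknown. The exponents need not be separated or lie on a lattice. Let $\mathcal P(\delta,M,G)$ consist of all laws satisfying (R) that have censoring law $G$ at $x$ and $F|_{[1,\infty]}\in\mathcal E(\delta,M)$.

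The unit of time is a known time $t_0$ from which the expansion holds. In other units, read $\tau_c/t_0$ for $\tau_c$. The exponential and binomial series give the following examples.

| Tail $Q/p$ | $\lambda_j$ | Admissible $t_0$ | $\delta$ |
|---|---|---|---|
| Fréchet, $1-e^{-t^{-1/\gamma}}$ | $j/\gamma$ | any | $1/\gamma$ |
| Generalized Pareto, $(1+\gamma t)^{-1/\gamma}$ | $1/\gamma+j-1$ | $>1/\gamma$ | $\min(1,1/\gamma)$ |
| Burr, $(1+t^b)^{-k}$ | $b(k+j-1)$ | $>1$ | $b\min(1,k)$ |
| Absolute Student, $\nu$ degrees of freedom | $\nu+2j-2$ | $>\sqrt\nu$ | $\min(2,\nu)$ |

Our curve estimators attach a fitted tail $g$ to Beran's estimator:
$$F_{h,\tau,g}(t)=F_h(t\wedge\tau)+g(t\vee\tau)-g(\tau).$$
Put $R=F_h-F$ and $\operatorname{err}_\tau(g)=\sup_{t\ge\tau}|(g-F)(t)-(g-F)(\tau)|$. Then
$$\sup_{0\le t\le\infty}|F_{h,\tau,g}(t)-F(t)-R(t\wedge\tau)|=\operatorname{err}_\tau(g).\tag{2}$$
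The norm $\|\cdot\|_\infty$ and weak convergence $\Rightarrow$ are uniform over $[0,\infty]$. They therefore include the estimation of $p=F(\infty)$.

In the limit theorems, the censoring law $G=G_n$ may depend on $n$, and we assume:

**(C)** $F$ is fixed, $\bar G_n\to\bar G_\infty$ pointwise, $N\to\infty$ and $Nh^{2s}\to0$.

Let $Z$ be the centred Gaussian process with covariance
$$\frac{\|K\|_2^2}{f(x)}\,S(t)S(t')\int_0^{t\wedge t'}\frac{dF}{S^2\,\bar G_\infty}.$$

**Theorem 1 (fixed follow-up).** Let $G$ be any fixed law with $1<\tau_c<\infty$, let $\mathcal P=\mathcal P(\delta,M,G)$, and put
$$\omega=\omega(\delta,\tau_c)=1-\frac4\pi\arctan\big(\tau_c^{-\delta/4}\big)\in(0,1).$$

(a) There is an estimator $\hat F$, which does not use $\delta,M,G,L$ or $p_*$, such that
$$\sup_{\mathcal P}\mathbb E\|\hat F-F\|_\infty\le n^{-\kappa\omega+o(1)} .$$
If $\bar G(t)\gtrsim\tau_c-t$ on $[0,\tau_c]$, the risk is $\lesssim\ell^4n^{-\kappa\omega}$.

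(b) Every estimator $\tilde p$ satisfies $\sup_{\mathcal P}P\big(|\tilde p-p|\ge c\,\ell^{-8}n^{-\kappa\omega}\big)\ge c$.

(c) Fix a law in $\mathcal P$ and $\tau>0$ with $\bar G(\tau)>0$. If $N\to\infty$ and $N\le n^{\vartheta}$ for some $\vartheta<2\kappa\omega$, then
$$\sqrt N\,(F_{h,\tau,\hat F}-F)\Rightarrow Z(\cdot\wedge\tau).$$

Thus $\kappa\omega$ is the exact minimax exponent. Part (c) has the fixed follow-up and the normalization of [1], but it is centred at the true $F$ and $p$. It needs neither an atom nor a common endpoint. It relies on undersmoothing, and (b) shows that no estimator can achieve a uniform rate $n^{-\vartheta/2}$ with $\vartheta>2\kappa\omega$.

The extreme value index is also estimated consistently. If $Q(1)>0$, the first nonzero term of the series gives $Q(t)\sim ct^{-1/\gamma}$. With $\hat Q=\hat F(\infty)-\hat F$, part (a) implies $\log 2/\log\{\hat Q(\ell)/\hat Q(2\ell)\}\to\gamma$ in probability.

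The rate $\varepsilon_n$ cannot be improved even without censoring (Section 6). The next theorem says how much follow-up is needed to reach it.

**Theorem 2 (the follow-up threshold).** Let $\mathcal P_n=\mathcal P(\delta,M,G_n)$.

(a) Suppose $\delta$ and $\tau_n$ are known, $\inf_n\bar G_n(\tau_n)>0$, and
$$\tau_n^{\delta/4}\ge\frac{10}{\kappa}\,\frac{\log n}{\log\log n}.$$
There is a fit $\hat g$ with $\sup_{\mathcal P_n}\mathbb E\operatorname{err}_{\tau_n}(\hat g)=o(\varepsilon_n)$. Hence $F_{h_*,\tau_n,\hat g}$ has uniform risk $\lesssim\varepsilon_n$. Under (C), $\sqrt N(F_{h,\tau_n,\hat g}-F)\Rightarrow Z$.

(b) If the endpoint of $G_n$ satisfies
$$\tau_c^{\delta/4}\le\frac{\kappa}{9}\,\frac{\log n}{\log\log n},$$
then every estimator satisfies $\sup_{\mathcal P_n}P(|\tilde p-p|\ge c\,\ell\varepsilon_n)\ge c$.

When $\tau_n\asymp\tau_c$, for instance $\tau_n=\tau_c/2$ under uniform censoring, the threshold has exact order $(\log n/\log\log n)^{4/\delta}$. This compares with the polynomial follow-up required by (1). If $\bar G_\infty\equiv1$, the limiting variance for $p$ is $\|K\|_2^2\,p(1-p)/f(x)$, the same as if cure status were observed.

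The next theorem needs no convergent expansion. Let $\mathcal E_m(\delta)$ be the set of sums $c_0+\sum_{j\le m}c_jt^{-\lambda_j}$ with all $\lambda_j\ge\delta$ and arbitrary real coefficients. Writing $\operatorname{osc}_Ju=\sup_Ju-\inf_Ju$, put
$$\beta_m(\tau)=\inf_{g\in\mathcal E_m(\delta)}\operatorname{osc}_{[\tau/2,\infty]}(F-g).$$

**Theorem 3 (general tails).** Fix $m$ and $\delta$. Let $\tau_n\ge2$ and $\inf_n\bar G_n(\tau_n)>0$, and let $h\to0$ and $N\to\infty$. There is a fit $\hat g$ such that, under (R) alone,
$$\mathbb E\operatorname{err}_{\tau_n}(\hat g)\lesssim\beta_m(\tau_n)+\sqrt{Q(\tau_n/2)/N}+N^{-3/4}+h^s.\tag{3}$$

(a) If (C) holds, $\tau_n\to\infty$ and $\sqrt N\beta_m(\tau_n)\to0$, then $\sqrt N(F_{h,\tau_n,\hat g}-F)\Rightarrow Z$. Under the tail assumption of [1] with $\gamma\le1/\delta$, we have $\beta_m(\tau)=o(Q(\tau))$.

(b) Fix $\rho>\delta$. Consider the laws with $|F(t)-g(t)|\le Mt^{-\rho}$ on $[1,\infty)$ for some $g\in\mathcal E_m(\delta)$. If $\tau_c\lesssim\tau_n$, the minimax risk over these laws, for $p$ or for $F$, has exact order $\varepsilon_n+\tau_c^{-\rho}$.

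By (b), uniformly consistent estimation at fixed $\tau_c$ is impossible even with a tail expansion of any finite order. So Theorem 1 must assume more than regular variation.

The estimators above involve non-convex fits, and I make no claim about their computational cost. A closed-form estimator is consistent, at a slower rate, over a larger class.

**Proposition 4.** Assume (R), and suppose $Q(t)=\int_{[\delta,\infty)}t^{-\lambda}\nu(d\lambda)$ for $t\ge1$, where the signed measure $\nu$ has total variation at most $M$. Fix $G$ and $\tau>1$ with $\bar G(\tau)>0$. Let $m=\lceil\kappa\ell/4\rceil$ and $r=\tau^{-\delta/m}$. With $\mathsf T_m$ the Chebyshev polynomial, write
$$\Pi(y)=\frac{\mathsf T_m(2y/r-1)}{\mathsf T_m(2/r-1)}=\sum_{k=0}^m w_ky^k .$$
Then $\check p=\sum_kw_kF_{h_*}(\tau^{k/m})$ satisfies $\mathbb E|\check p-p|\lesssim\exp\big(-\sqrt{\kappa\delta\log\tau\,\log n}\big)$.

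This also covers the generalized extreme value tail simulated in [1], with $t_0>1/\gamma$.

## 3. A two-constants theorem with unknown exponents

Call $g:[0,1]\to\mathbb R$ an *$M$-series* if
$$g(z)=c_0+\sum_{j\ge1}c_jz^{\lambda_j},\qquad\lambda_j\ge j,\qquad\sum_{j\ge1}|c_j|\le M .$$
By interleaving their terms, the difference of two members of $\mathcal E(\delta,M)$ is a $2M$-series in $z=(t/b)^{-\delta/2}$, for any $b\ge1$.

**Theorem 5.** Let $g$ be an $M$-series and $0<a<1$.

(i) If $|g|\le\epsilon$ on $[a,1]$, where $0<\epsilon\le M$, then with $\omega=1-\frac4\pi\arctan\sqrt a$,
$$\sup_{[0,1]}|g|\le11\log(eM/\epsilon)\,M^{1-\omega}\epsilon^{\omega}.$$

(ii) If $a\le1/16$, $0<\alpha\le1/2$ and $|g(z)|\le\epsilon z^\alpha$ on $[a,1]$, then for every integer $m\ge1$,
$$\sup_{[0,a]}|g|\le5(am)^\alpha e^{5m\sqrt a}\,(\epsilon+4^{-m}M).$$

(iii) If $g$ has at most $m$ nonconstant terms, then $\sup_{[0,1]}|g|\le c(m,a)\sup_{[a,1]}|g|$.

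For integer exponents, (i) follows from the classical two-constants theorem, since $\omega$ is the harmonic measure at $0$ of the slit $[a,1)$ in the unit disc. Related power laws appear in [5, 6]. With real exponents, $g$ has a branch point at $0$ and that argument fails. The Remez inequality of Borwein and Erdélyi [7] requires $\sum1/\lambda_j<\infty$, which we do not have.

Sign counting as in Lemma 6 is standard in Müntz theory. The operator in Lemma 7 is related to von Golitschek's recursion [8], and the contour integral in the proof of (i) follows Carleman's method.

We use Descartes' rule in this form: a nontrivial sum $\sum b_ie^{x_iu}$, with $x_1<x_2<\cdots$, has at most as many real zeros, counted with multiplicity, as $(b_i)$ has sign changes.

**Lemma 6 (zero is the worst point).** Fix $0<\lambda_1<\dots<\lambda_J$, $\alpha\ge0$ and $\epsilon,M>0$. Let $\mathcal K$ be the set of $g=c_0+\sum_{j\le J}c_jz^{\lambda_j}$ with $|g(z)|\le\epsilon z^\alpha$ on $[a,1]$ and $\sum_{j\ge1}|c_j|\le M$. Then $\max_{\mathcal K}|g(y)|\le\max_{\mathcal K}|g(0)|$ for $0<y<a$.

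*Proof.* The set $\mathcal K$ is compact, convex and symmetric, and $g=0$ satisfies both constraints strictly. Let $g$ maximize $g(y)$, so that $g(y)>0$. Suppose, for a contradiction, that $g(0)<g(y)$. Then $g'(y_0)>0$ for some $y_0\in(0,y)$.

Apply the Kuhn–Tucker theorem. The subdifferential of $\max_{[a,1]}z^{-\alpha}|g(z)|$ is the convex hull of the signed, weighted evaluations at the maximizing points. We obtain $\beta\ge0$ and a finitely supported signed measure $\mu$ on $[a,1]$ such that:

- at each atom of $\mu$, the function $g$ is nonzero and has the sign of that atom;
- $\Psi(\lambda)=y^\lambda-\int z^\lambda d\mu$ satisfies $\Psi(0)=0$, and $\Psi(\lambda_j)=\beta\operatorname{sgn}c_j$ whenever $c_j\ne0$.

Let $r$ be the number of sign changes in $(c_j)_{j\ge1}$, and let $k$ be the number of sign changes of the measure $\delta_y-\mu$, where $\delta_y$ is the point mass at $y$. By Descartes' rule, $g'$ has at most $r$ positive zeros and $\Psi$ has at most $k$ real zeros.

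The measure $\mu$ has at least $k-1$ sign changes, so $g$ has at least $k-1$ zeros in $(y,1)$. It follows that $g'$ has at least $k-1$ zeros to the right of $y_0$. Indeed, if $k\ge2$, one lies before the first of these zeros of $g$, because $g'(y_0)>0$ and $g(y)>0$. Rolle's theorem gives the other $k-2$. Hence $k\le r+1$.

Let $c_i$ be the first nonzero coefficient with $i\ge1$. If $\beta=0$, then $\Psi$ has at least $r+2$ zeros, which is impossible. So $\beta>0$, and $\Psi$ has $r$ zeros in $(\lambda_i,\infty)$ besides its zero at $0$. Therefore $k=r+1$, these zeros are simple, and there are no others.

Since $y<a$, we have $\Psi>0$ near $-\infty$. Thus $\Psi(\lambda_i)<0$ and $c_i<0$. Then $g'<0$ near $0$, so $g'$ has a further zero in $(0,y_0)$. This makes $r+1$ zeros of $g'$, a contradiction. ∎

For a finite signed measure $\mu$ on $[a,1]$, put $\hat\mu(\lambda)=\int z^\lambda d\mu$ and $\|\mu\|_\alpha=\int z^\alpha d|\mu|$.

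**Lemma 7 (moving zeros).** Let $\alpha\ge0$ and $m\ge0$. Suppose that $\hat\mu(0)=1$, that $\hat\mu$ has zeros $\alpha<\zeta_1<\dots<\zeta_m$ with $\zeta_j\le j$, and that $|\hat\mu|\le\beta$ on $[m+1,\infty)$. If an $M$-series $g$ satisfies $|g(z)|\le\epsilon z^\alpha$ on $[a,1]$, then
$$\sup_{[0,a]}|g|\le\epsilon\|\mu\|_\alpha\prod_{j\le m}(1-\alpha/\zeta_j)^{-1}+\beta M .$$
The term $\beta M$ can be dropped if $g$ has at most $m$ nonconstant terms.

*Proof.* Partial sums converge uniformly, so it suffices to treat finite sums. After merging, sorting and adding zero terms, we have $\lambda_1<\dots<\lambda_J$ with $J\ge m$. Still $\lambda_j\ge j$, because fewer than $j$ exponents lie below $j$. By Lemma 6 it suffices to bound $|g(0)|$.

Suppose $\hat\mu(\zeta)=0$ and $\alpha<\zeta\le\zeta'$. Let $\mu_1$ have density $y\mapsto\zeta y^{-\zeta-1}\int_{[a,y]}z^\zeta d\mu(z)$ on $[a,1]$. By Fubini's theorem,
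$$\hat\mu_1(\lambda)=\frac{\zeta\,(\hat\mu(\zeta)-\hat\mu(\lambda))}{\lambda-\zeta}=\frac{\hat\mu(\lambda)}{1-\lambda/\zeta},\qquad\|\mu_1\|_\alpha\le\frac{\|\mu\|_\alpha}{1-\alpha/\zeta}.$$
The convex combination $(\zeta/\zeta')\mu+(1-\zeta/\zeta')\mu_1$ obeys the same norm bound. Its transform is $\hat\mu(\lambda)(1-\lambda/\zeta')/(1-\lambda/\zeta)$.

Move each $\zeta_j$ to $\lambda_j$ in this way. The resulting measure $\mu_*$ satisfies
$$\hat\mu_*(\lambda)=\hat\mu(\lambda)\prod_{j\le m}\frac{1-\lambda/\lambda_j}{1-\lambda/\zeta_j},\qquad\|\mu_*\|_\alpha\le\|\mu\|_\alpha\prod_{j\le m}(1-\alpha/\zeta_j)^{-1}.$$
Since $\hat\mu(\lambda)/\prod_j(1-\lambda/\zeta_j)$ is entire, $\hat\mu_*$ vanishes at $\lambda_1,\dots,\lambda_m$. For $k>m\ge j$ we have $\lambda_k\ge\lambda_j\ge\zeta_j$, so every factor in the product has modulus at most one at $\lambda_k$. As $\lambda_k\ge m+1$, this gives $|\hat\mu_*(\lambda_k)|\le\beta$. The claim follows from
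$$g(0)=\int g\,d\mu_*-\sum_{k>m}c_k\hat\mu_*(\lambda_k).\qquad∎$$

**Proof of Theorem 5(i).** Put
$$\sigma=\frac{1-a}{1+a},\qquad v(z)=\sigma\,\frac{1+z}{1-z},\qquad\text{so that}\quad\arcsin\sigma=\frac{\pi\omega}2 .\tag{4}$$
For $u,y\in[0,1]$,
$$\arcsin u-\arcsin\Big(u\,\frac{1-y}{1+y}\Big)\le\arccos\frac{1-y}{1+y}\le2\sqrt y,\tag{5}$$
because the left side increases with $u$.

Let $\xi=\frac2\pi\log(M/\epsilon)$ and $\Phi(z)=\exp(\xi\arcsin v(z))$. The map $v$ sends the upper half-disc onto the first quadrant. So $\Phi$ is holomorphic in the half-disc, continuous up to the boundary except at $1$, and bounded by $e^{\pi\xi/2}$. It is real and positive on $[-1,a]$ and has modulus one on the semicircle. For $\lambda\ge0$ define
$$I(\lambda)=\int_a^1z^{\lambda-1/2}\operatorname{Im}\Phi(z)\,dz,\qquad V(\lambda)=\int_0^1y^{\lambda-1/2}\Phi(-y)\,dy .$$

Integrate $z^{\lambda-1/2}\Phi(z)$ around the half-disc and take imaginary parts. Small indentations at $0$ and $1$ contribute nothing in the limit. The segment $[-1,0]$ contributes $-\cos(\pi\lambda)V(\lambda)$, the segment $[0,a]$ contributes zero, and the semicircle contributes at most $\pi$ in modulus. Hence
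$$|I(\lambda)-\cos(\pi\lambda)V(\lambda)|\le\pi.\tag{6}$$
The function $V$ decreases to zero. By (5),
$$V(0)\ge e^{\pi\xi\omega/2}\int_0^1y^{-1/2}e^{-2\xi\sqrt y}\,dy\ge\frac{(M/\epsilon)^\omega}{\xi+1/2}.\tag{7}$$

We claim that $\sup_{[0,a]}|g|\le4(1+\pi)M/V(0)$. If $V(0)\le2\pi$, this follows from $|g|\le|g(1)|+M\le2M$.

Otherwise $I(0)\ge V(0)/2$. Let $m$ be the largest integer with $V(m)>\pi$. By (6), $I(j)$ has sign $(-1)^j$ for $0\le j\le m$, so $I$ has zeros $\zeta_j\in(j-1,j)$ for $1\le j\le m$. Also $|I|\le2\pi$ on $[m+1,\infty)$. Apply Lemma 7 with $\alpha=0$ to
$$d\mu=I(0)^{-1}z^{-1/2}\operatorname{Im}\Phi(z)\,dz\quad\text{on }[a,1].$$
Here $\|\mu\|_0\le4(M/\epsilon)/V(0)$ and we may take $\beta=4\pi/V(0)$. This proves the claim.

Now (i) follows from (7), since $4(1+\pi)(\xi+1/2)\le11\log(eM/\epsilon)$. On $[a,1]$ the bound is trivial.

**Proof of (ii).** Let $P$ be a real polynomial of degree at most $m$ with $|P(z)|\le z^\alpha$ on $[a,1/4]$ and $P(0)\ne0$. The polynomial $w^mP(1/w)$ has leading coefficient $P(0)$ and modulus at most $w^{m-\alpha}$ on $[4,1/a]$.

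Under the arcsine law on $[u_1,u_2]\subset(0,\infty)$, Jensen's formula gives two facts. The mean of $\log|w-w_0|$ is at least $\log((u_2-u_1)/4)$ for every $w_0\in\mathbb C$. The mean of $\log w$ equals $2\log((\sqrt{u_1}+\sqrt{u_2})/2)$. Factoring the polynomial and averaging its log-modulus gives
$$|P(0)|\le(4a)^\alpha\Big(\frac{1+2\sqrt a}{1-2\sqrt a}\Big)^m\le2a^\alpha e^{5m\sqrt a}=:H .$$

By the Hahn–Banach and Riesz theorems, there is a measure $\mu$ on $[a,1/4]$ with $\|\mu\|_\alpha\le H$ and $\int P\,d\mu=P(0)$ for all $P$ of degree at most $m$. Apply Lemma 7 with $\zeta_j=j$ and $\beta=4^{-m}H$. To finish, note that
$$\prod_{j\le m}(1-\alpha/j)^{-1}\le\exp\{\alpha(1+\log m)+\alpha^2\pi^2/6\}\le\tfrac52m^\alpha .$$

**Proof of (iii).** Lagrange interpolation at $m+1$ points of $[a,1]$ gives a measure with $\hat\mu(0)=1$ and $\hat\mu(1)=\dots=\hat\mu(m)=0$. Use the last statement of Lemma 7 with $\alpha=0$. ∎

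## 4. Beran's estimator

The methods in this section are standard. We give proofs because we need local bounds that are uniform in the horizon. Put $\eta=\|A_h-A\|_\infty\vee\|B_h-B\|_\infty$. For a closed interval $J$, put $\eta_J=\operatorname{osc}_J(B_h-B)$, and let $F(J)$ be the $F$-mass of $J$.

**Lemma 8.** Assume (R). Let $A(\tau)\ge q>0$ and $J\subset[0,\tau]$.

(i) If $\eta\le q/2$, then $\sup_{[0,\tau]}|R|\le6\eta/q^2$ and $\operatorname{osc}_JR\le2\eta_J/q+8\eta F(J)/q^3$.

(ii) For small $h$, $N\ge1$ and $u>0$,
$$P(\eta>Lh^s+c'N^{-1/2}+u)\le2e^{-cNu^2}+e^{-cN}.$$

(iii) For fixed $q$, small $h$ and $N\ge1$, uniformly in $\tau$ and $J$,
$$\|\operatorname{osc}_JR\|_{L^4}\lesssim\sqrt{F(J)/N}+N^{-3/4}+h^s .$$

*Proof.* (i) If $\phi$ is monotone with values in $[0,b]$ and $U$ is right-continuous of bounded variation, then
$$\operatorname{osc}_J\int_0^\cdot\phi\,dU\le b\operatorname{osc}_JU.\tag{8}$$
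To see this, write $\phi=\int_0^b1\{\phi>y\}dy$ and note that each level set is an interval.

Let $d\Lambda=dB/A=dF/S$, and let
$$dD=\frac{dB_h}{A_h}-d\Lambda=\frac{d(B_h-B)}{A_h}+\frac{A-A_h}{A_hA}\,dB,\qquad D(0)=0.$$
On $[0,\tau]$ we have $A_h\ge q/2$ and $dB\le dF$. So (8) gives $\operatorname{osc}_JD\le2\eta_J/q+2\eta F(J)/q^2\le6\eta/q^2$. Moreover,
$$dR=S_h(t-)\,dD-R(t-)\,d\Lambda,\qquad\text{so}\qquad R(t)=\int_0^t\frac{S(t)}{S(u)}S_h(u-)\,dD(u).\tag{9}$$
Applying (8) twice to the second identity bounds $\sup|R|$. The first identity, with $d\Lambda\le dF/q$, then bounds $\operatorname{osc}_JR$.

(ii) and (iii). By Chernoff's bound, $\sum_iK((X_i-x)/h)\ge Nf(x)/2$ outside an event of probability at most $e^{-cN}$. Condition on covariates for which this holds. Then $\sum W_i^2\lesssim N^{-1}$ and $\sum W_i^4\lesssim N^{-3}$. The conditional biases of $A_h$ and $B_h$ are at most $Lh^s$.

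Symmetrize the centred processes with independent random signs. Given the data, their values are partial sums of independent symmetric variables. By the Doob and Khintchine inequalities, the fourth moment of the supremum is $\lesssim\mathbb E(\sum W_i^2I_i)^2$. Here $I_i=1$ for the whole processes, and $I_i=\Delta_i1\{T_i\in J\}$ for the increments of $B_h$ on $J$. In the latter case $\mathbb E(I_i\mid X_i)\le F(J)+2Lh^s$ whenever $W_i\ne0$. Therefore
$$\|\eta\|_{L^4}\lesssim N^{-1/2}+h^s,\qquad\|\eta_J\|_{L^4}\lesssim\sqrt{F(J)/N}+N^{-3/4}+h^s.\tag{10}$$
These bounds also hold unconditionally, since $\eta$ and $\eta_J$ are bounded.

Changing $(T_i,\Delta_i)$ changes each centred supremum by at most $W_i$, so McDiarmid's inequality gives (ii). Part (iii) follows from (i) and (10), because $|R|\le1$ and, by (ii), $P(\eta>q/2)\lesssim N^{-3}$. ∎

**Lemma 9.** Assume (R) and (C), with $\tau_n\to\tau_\infty\in(0,\infty]$ and $\inf_n\bar G_n(\tau_n)>0$. Then $\sqrt N R(\cdot\wedge\tau_n)\Rightarrow Z(\cdot\wedge\tau_\infty)$.

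*Proof.* We have $A(\tau_n)\ge(1-p_*)\bar G_n(\tau_n)\ge q>0$. Let $U(t)=B_h(t)-\int_0^tA_h\,d\Lambda$, so that $\operatorname{osc}_JU\le\eta_J+\eta F(J)/q$.

Divide $[0,\infty]$ into $k$ intervals of $F$-mass at most $1/k$, and let $J_i$ be their intersections with $[0,\tau_n]$. Summing fourth moments in (10) gives
$$\limsup_n\big\|\sqrt N\max_i\operatorname{osc}_{J_i}U\big\|_{L^4}\lesssim k^{-1/4}.$$
By Lemma 8(iii), the same bound holds for $R$. This is the finite-partition criterion for asymptotic tightness [9, Theorem 18.14].

Since $dD=dU/A_h$, (9) reads
$$R(t)=S(t)\int_0^t\Big(\frac1A+\phi_n\Big)dU,\qquad\phi_n(u)=\frac{S_h(u-)}{S(u)A_h(u)}-\frac1{A(u)} .$$
On $[0,\tau_n]$, $\phi_n$ has supremum norm $o_P(1)$ and total variation $O_P(1)$. Its Jordan decomposition on each $J_i$, together with (8), gives
$$\sup_{t\le\tau_n}\Big|\int_0^t\phi_n\,dU\Big|\le\big(k\sup|\phi_n|+\operatorname{TV}(\phi_n)\big)\max_i\operatorname{osc}_{J_i}U .$$
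Letting $n\to\infty$ and then $k\to\infty$ shows that the left side is $o_P(N^{-1/2})$.

The remaining term is $S(t)\sum_iW_i\chi_i(t)$, where
$$\chi_i(t)=\frac{\Delta_i1\{T_i\le t\}}{A(T_i)}-\int_0^{t\wedge T_i}\frac{d\Lambda}A .$$
Given $X_i=x$, this is a counting-process martingale with mean zero and covariance $\int_0^{t\wedge t'}d\Lambda/A=\int_0^{t\wedge t'}dF/(S^2\bar G_n)$.

Both $\chi_i(t)$ and $\chi_i(t)\chi_i(t')$ have the form $\Delta_iu_1(T_i)+u_2(T_i)$, where $u_1,u_2$ are uniformly bounded and of uniformly bounded variation. By (R), their conditional means change by $O(h^s)$ when $\|X_i-x\|\le h$.

Finally, $N\sum W_i^2\to\|K\|_2^2/f(x)$ and $\sqrt N\max W_i\to0$ in probability. The Lindeberg theorem, applied conditionally on the covariates, and dominated convergence give the finite-dimensional limits. ∎

## 5. Upper bounds and limit theorems

Each fit below can be chosen measurably, by taking the first admissible element of a countable dense family.

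**Proof of Theorem 1(a).** Take $h=h_*$ and define the estimator as follows.

1. Let $\hat\tau=\max\{t:A_h(t)\ge1/\ell\}$.
2. Let $\hat\delta$ be the largest point of the grid $\{k/\ell:k\in\mathbb N,\ 1\le k\le\ell^2\}$ for which some $\hat g\in\mathcal E(\hat\delta,\ell)$ satisfies $\sup_{[1,\hat\tau]}|\hat g-F_h|<25\ell^3\varepsilon_n$.
3. Let $\hat F$ be $F_{h,\hat\tau,\hat g}$, clipped to $[0,1]$. If $\hat\tau\le1$ or a step is undefined, put $\hat F=0$.

By Lemma 8(ii), the event $\eta\le\ell\varepsilon_n$ fails with probability at most $3e^{-c\ell^2}$, which contributes negligibly to the risk. Work on this event.

Let $\tau_n'=\max\{t:(1-p_*)\bar G(t)\ge2/\ell\}$, so that $\tau_n'\to\tau_c$. Then $\hat\tau\ge\tau_n'$ and $A(\hat\tau)\ge1/(2\ell)$. Lemma 8(i) gives $\sup_{[0,\hat\tau]}|R|\le24\ell^3\varepsilon_n$.

Let $\delta_n$ be the largest grid point not exceeding $\delta$. For large $n$, $F$ itself is admissible in step 2 at $\delta_n$, so $\hat\delta\ge\delta_n\ge\delta-1/\ell$. Thus $\hat g$ and $F$ both lie in $\mathcal E(\delta_n,\ell)$, and they differ by at most $50\ell^3\varepsilon_n$ on $[1,\tau_n']$.

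Apply Theorem 5(i) with $z=t^{-\delta_n/2}$ and $a=(\tau_n')^{-\delta_n/2}$. It gives
$$\sup_{t\ge1}|\hat g-F|\lesssim\ell^4\varepsilon_n^{\omega(\delta_n,\tau_n')}.$$
By (2), the same bound holds for $\|\hat F-F\|_\infty$. Finally, $|\omega(\delta_n,\tau_n')-\omega|\lesssim1/\ell+\tau_c-\tau_n'\to0$. If $\bar G(t)\gtrsim\tau_c-t$, this difference is $O(1/\ell)$ and costs only a constant factor. ∎

**Proof of Theorem 1(c).** The bandwidth condition implies $Nh^{2s}\to0$. By (a), $\operatorname{err}_\tau(\hat F)\le2\|\hat F-F\|_\infty=o_P(N^{-1/2})$. Apply (2) and Lemma 9. ∎

**Proof of Theorem 2(a).** Put
$$\sqrt a=\frac{\kappa\log\ell}{10\ell},\qquad b=\tau_na^{2/\delta}\ge1,\qquad z=(t/b)^{-\delta/2}.$$
The window $t\in[b,\tau_n]$ corresponds to $z\in[a,1]$. Divide it into the blocks
$$J_k=\{t\in[b,\tau_n]:2^{-k-1}\le z\le2^{-k}\},\qquad0\le k\le\log_2(1/a).$$
Since $Q(t)\le Mt^{-\delta}\le Mz^2$, we have $F(J_k)\le M4^{-k}$.

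Later blocks contain fewer events, so their increments have smaller variance and allow a smaller bandwidth. Let $h_k=(4^kn)^{-1/(2s+d)}$. Let $\tilde F$ be a function on $[b,\tau_n]$ whose increments on $J_k$ are those of $F_{h_k}$. With $N_k=nh_k^d$,
$$\sqrt{4^{-k}/N_k}=h_k^s=4^{-k\kappa}\varepsilon_n .$$
Also $N_k^{-3/4}\le h_k^s$ for large $n$, because $2^k\lesssim\ell^2$. Lemma 8(iii) gives $\mathbb E\operatorname{osc}_{J_k}(\tilde F-F)\lesssim4^{-k\kappa}\varepsilon_n$.

Define the seminorm $\|u\|_*=\sup_{b\le t\le\tau_n}z^{-\kappa}|u(t)-u(\tau_n)|$. Then
$$\mathbb E\|\tilde F-F\|_*\le\sum_k2^{(k+1)\kappa}\,\mathbb E\operatorname{osc}_{J_k}(\tilde F-F)\lesssim\varepsilon_n .$$
Let $\hat g$ minimize $\|g-\tilde F\|_*$ over $\mathcal E(\delta,\ell)$ to within $1/n$. For large $n$, $\|\hat g-F\|_*\le2\|\tilde F-F\|_*+1/n$.

Apply Theorem 5(ii) to $\hat g-F-(\hat g-F)(\tau_n)$, with $\alpha=\kappa$ and $m=\lceil\ell\rceil$. This gives
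$$\mathbb E\operatorname{err}_{\tau_n}(\hat g)\lesssim\Big(\frac{\log^2\ell}{\ell}\Big)^{\kappa}\ell^{\kappa/2}\Big(\varepsilon_n+\frac\ell n\Big)=o(\varepsilon_n).$$
The risk bound follows from (2) and Lemma 8(iii) with $J=[0,\tau_n]$. Under (C) we have $\sqrt N\varepsilon_n\to0$, so the limit theorem follows from (2) and Lemma 9. ∎

**Proof of Theorem 3, except the lower bound.** Write $\tau=\tau_n$ and $J=[\tau/2,\tau]$. Let $\hat g$ minimize $\operatorname{osc}_J(g-F_h)$ over $\mathcal E_m(\delta)$ to within $1/n$. For every $g\in\mathcal E_m(\delta)$,
$$\operatorname{osc}_J(\hat g-g)\le2\operatorname{osc}_JR+2\operatorname{osc}_J(F-g)+1/n .$$
In the variable $z=(2t/\tau)^{-\delta/(2m)}$, the difference $\hat g-g$ has at most $2m$ nonconstant terms, all with exponent at least $2m$. The interval $J$ becomes $[2^{-\delta/(2m)},1]$. Theorem 5(iii), applied to $\hat g-g-(\hat g-g)(\tau)$, yields
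$$\operatorname{err}_\tau(\hat g)\lesssim\operatorname{osc}_JR+\operatorname{osc}_{[\tau/2,\infty]}(F-g)+1/n .$$
Take the infimum over $g$ and use Lemma 8(iii) to obtain (3). The limit theorem in (a) follows from (2), (3) and Lemma 9.

If $Q$ is regularly varying, take $g(t)=p-Q(\tau)(t/\tau)^{-1/\gamma}$. The convergence $Q(y\tau)/Q(\tau)\to y^{-1/\gamma}$ is uniform on $[1/2,\infty]$ by monotonicity. Hence $\beta_m(\tau)=o(Q(\tau))$.

In (b) we have $\beta_m(\tau)\lesssim\tau^{-\rho}$, and $h=h_*$ gives the upper bound. ∎

**Proof of Proposition 4.** Since $\Pi(1)=1$,
$$\sum_kw_kF(\tau^{k/m})=p-\int\Pi(\tau^{-\lambda/m})\,\nu(d\lambda).$$
Here $\tau^{-\lambda/m}\in[0,r]$, so the integral has modulus at most $M/\mathsf T_m(2/r-1)$. The inequality $\cosh u\le e^{u^2/2}$ gives
$$\mathsf T_m(2/r-1)=\cosh\big(2m\operatorname{arccosh}r^{-1/2}\big)\ge\tfrac12\exp\big(2\sqrt{m\delta\log\tau}\big).$$
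All roots of $\Pi$ are positive, so
$$\sum_k|w_k|=|\Pi(-1)|=\frac{\mathsf T_m(2/r+1)}{\mathsf T_m(2/r-1)}\le\mathsf T_m(3)\le6^m .$$
We used that $\mathsf T_m(y+2)/\mathsf T_m(y)$ decreases for $y\ge1$, as factoring $\mathsf T_m$ shows. By Lemma 8(iii), the expected stochastic error is $\lesssim6^m\varepsilon_n\lesssim n^{-\kappa/2}$, which is negligible. ∎

## 6. Lower bounds

**Lemma 10.** Let $F_0,F_1$ be continuous sub-distribution functions on $(0,\infty)$, with masses $p_0,p_1\le\frac12\min(p_*,L)$. Suppose $|dF_1-dF_0|\le2\varepsilon_n\,dF_0$ on $[0,\tau_c]$. Then there are laws $P_0,P_1$ satisfying (R), with censoring law $G$ and with $F=F_i$ under $P_i$, such that every estimator satisfies
$$\max_{i=0,1}P_i\big(|\tilde p-p_i|\ge|p_0-p_1|/2\big)\ge c .$$
The constant does not depend on $G,F_0,F_1$.

*Proof.* Let $C\sim G$ be independent of $(X,Y)$. Under $P_0$, let $Y$ have conditional sub-distribution $F_0$ at every $x'$. Under $P_1$, let it have conditional sub-distribution
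$$F_0+\varphi(x')(F_1-F_0),\qquad\varphi(x')=(1-\|x'-x\|^s/\varepsilon_n)_+ .$$
The total variation of $F_1-F_0$ on $[0,\tau_c]$ is at most $2p_0\varepsilon_n\le L\varepsilon_n$, so (R) holds.

An observation is a function of $X$, $C$ and $Y'$, where $Y'=Y$ if $Y\le\tau_c$ and $Y'=\infty$ otherwise. Given $X=x'$, the $\chi^2$-divergence between the two laws of $Y'$ is at most
$$4\varepsilon_n^2p_0+\frac{(2\varepsilon_np_0)^2}{1-p_0}\le4\varepsilon_n^2,$$
and it is zero when $\|x'-x\|\ge h_*$. The Kullback–Leibler divergence between the two samples is therefore $\lesssim nh_*^d\varepsilon_n^2=1$. When this divergence is at most $K_0$, every test has an error probability of at least $e^{-K_0}/4$ [10, Theorem 2.2]. ∎

Put $\theta=\min(M,L,p_*)/4$.

**Lower bound in Theorem 3(b).** Take $F_0(t)=\theta(1-t^{-\delta})_+$.

The choice $F_1=(1+\varepsilon_n)F_0$ gives separation $\theta\varepsilon_n$. Both functions lie in $\mathcal E_1(\delta)\cap\mathcal E(\delta,M)$ on $[1,\infty]$, and the argument applies even without censoring.

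The choice $F_1(t)=F_0(t)+\theta(\tau_c^{-\rho}-t^{-\rho})_+$ gives separation $\theta\tau_c^{-\rho}$. This function equals $F_0$ on $[0,\tau_c]$. On $[1,\infty)$ it is within $\theta t^{-\rho}$ of $F_0+\theta\tau_c^{-\rho}\in\mathcal E_1(\delta)$. Apply Lemma 10 to both pairs. ∎

**Proof of Theorems 1(b) and 2(b).** Let $\tau>1$ satisfy $\tau\ge\tau_c$. Put $a=\tau^{-\delta/2}$, $\omega=\omega(\delta,\tau)$ and $\xi=2\kappa\ell/\pi$, so that $e^{-\pi\xi/2}=\varepsilon_n$. With $v$ as in (4), define
$$\psi(z)=\frac{\cosh(\xi\arccos v(z))}{\cosh(\pi\xi/2)},\qquad|z|<1 .$$

The map $v$ sends the disc onto the right half-plane. The two boundary values of $\arccos$ on $[1,\infty)$ are purely imaginary and opposite. Since $\cosh$ is even, $\psi$ is holomorphic in the whole disc, and $|\psi|\le2\varepsilon_n$ on $[a,1)$.

Since $0\le\operatorname{Re}\arccos v\le\pi/2$, we have $|\psi|\le1$ in the disc. Its Taylor coefficients $\psi_k$ are real and therefore satisfy $\sum\psi_k^2\le1$. For $0\le z\le a$, inequality (5) with $u=v(z)$ and $y=z$ gives
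$$\psi(z)\ge e^{-\xi\arcsin v(z)}\ge\varepsilon_n^\omega e^{-2\xi\sqrt z}.\tag{11}$$

Split $\psi=\psi_{\rm e}+\psi_{\rm o}$ into its even and odd parts, each bounded by one. Define
$$f_0(z)=\theta z\,(2+z^2\psi_{\rm e}(z)),\qquad f_1(z)=\theta z\,(2-z^2\psi_{\rm o}(z)),\qquad F_i(t)=\int_{t^{-\delta/2}}^1f_i(z)\,dz$$
for $t\ge1$, and $F_i=0$ on $[0,1]$. Then $\theta z\le f_i\le3\theta z$, so $F_i$ is a sub-distribution function of mass at most $3\theta/2$.

In the variable $z=t^{-\delta/2}$, the nonconstant terms of $F_0$ have exponents $2,4,6,\dots$, and those of $F_1$ have exponents $2,5,7,\dots$. In both cases the $j$-th exponent is at least $2j$. By Cauchy–Schwarz, the absolute values of the coefficients sum to at most
$$\theta\Big(1+\sum_{k\ge0}\frac{|\psi_k|}{k+4}\Big)\le2\theta .$$
Hence $F_0,F_1\in\mathcal E(\delta,M)$ on $[1,\infty]$.

We have $f_0-f_1=\theta z^3\psi$, so $|f_0-f_1|\le2\varepsilon_nf_0$ on $[a,1)$, and Lemma 10 applies. If $\xi^{-2}\le a$, then (11) gives
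$$p_0-p_1=\theta\int_0^1z^3\psi(z)\,dz\ge\theta\Big(\frac{\varepsilon_n^\omega}{4e^2\xi^8}-\frac{\varepsilon_n}2\Big).\tag{12}$$

For Theorem 1(b), take $\tau=\tau_c$. Then $a$ and $\omega<1$ are fixed, and the right side of (12) is $\gtrsim\ell^{-8}\varepsilon_n^\omega$.

For Theorem 2(b), define $\tau$ by $\tau^{\delta/4}=\kappa\ell/(9\log\ell)$. Then $\xi\sqrt a\to\infty$, so (12) applies. Since $1-\omega=\frac4\pi\arctan\sqrt a\ge\sqrt a$,
$$\varepsilon_n^{\omega}\ge\varepsilon_n\,e^{\kappa\ell\sqrt a}=\ell^9\varepsilon_n .$$
The right side of (12) is therefore $\gtrsim\ell\varepsilon_n$. ∎

The general principle linking minimax rates to a modulus of continuity is due to Donoho and Liu [11]. The Chebyshev weights in Proposition 4 are inspired by Wu and Yang's estimator of support size [12].
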